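\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\newcommand{\bp}{\pmb{\phi}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}
\title{Unlimited popcorn and high density ground states\\ in two models of holographic QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Homogeneous approximations predict repeated popcorn transitions in a low-dimensional toy model of holographic QCD, but a hollow soliton bag in the Sakai-Sugimoto model. We test both predictions against the unrestricted static field theories. In the toy model we prove that the homogeneous ansatz has infinitely many popcorn transitions in curved space, and that ground states of the full theory have more than $\sqrt\rho$ layers at large baryon number density $\rho$. We derive their limiting charge distribution and show that their energy is asymptotic to $C\kappa\rho^{3/2}$, where $\kappa$ is the Skyrme coupling and $20.99<C<24.59$. In the five-dimensional Yang-Mills-Chern-Simons form of the Sakai-Sugimoto model we obtain matching upper and lower energy bounds, which give the high density energy and charge distribution in closed form. Neither the soliton bag nor the instanton bag is the ground state in this limit.
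\end{abstract}

\section{Introduction}
In the Sakai-Sugimoto model \cite{SS} a baryon is an instanton of a five-dimensional Yang-Mills-Chern-Simons theory \cite{HSSY}. The warped geometry pulls instantons towards the centre of the holographic direction, while the Chern-Simons term makes them repel. Cold dense matter is determined by the balance between these effects.

Several outcomes have been proposed. The instantons may split into a dyon salt \cite{RSZ}, or form successive layers through baryonic popcorn transitions \cite{KMS}. They may merge into an instanton bag bounded by monopole walls \cite{Bol}. A homogeneous kink approximation instead gives a single pop, after which two layers form the surface of a hollow soliton bag \cite{ESZ}, and two layers were also favoured in \cite{PS}. Later work has used discontinuous homogeneous fields \cite{CDJ}, with up to four discontinuities \cite{EKPS}, and crystals built from two-body forces near saturation \cite{BGMR}. If the instantons are treated as pointlike, they spread into a continuous distribution \cite{RSVW,dBCHJ,EKPS}. All of these results rest on an ansatz or an approximation.

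The baby Skyrme toy model of \cite{BS} is simple enough for full numerical computations. These found one, two and three layers, and it was conjectured that layers continue to be added as the density grows. Elliot-Ripley \cite{ER} introduced a homogeneous ``salty popcorn'' ansatz for this model and found transitions to $N$ layers using compact solutions. That argument neglects curvature, so it requires $N\pi\kappa\ll1$, and it applies only within the ansatz. The agreement of the ansatz with numerical solutions was also taken as evidence for the soliton bag in five dimensions. Related multi-layer ansatze have since been studied in the Skyrme model \cite{CT}.

Here we remove both the flat space approximation and the ansatz. In Section 3 we prove that the homogeneous model has infinitely many popcorn transitions for every $\kappa$. We also find an inequality between the energy and the number of layers of an arbitrary field, which proves the unbounded growth conjectured in \cite{BS}. In Section 4 we determine the high density behaviour of the full toy model, and show that the ansatz overestimates its leading energy by at most $17.1\%$. In Section 5 we show that the continuous pointlike distribution gives an exact lower bound on the energy of smooth Sakai-Sugimoto fields, and that a lattice with many layers attains this bound asymptotically. To our knowledge, the high density ground state energy has not previously been established in either field theory.

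\section{The holographic baby Skyrme model}
The toy model has metric $ds^2=H(-dt^2+dx^2)+dz^2/H$, with $H=(1+z^2)^{1/2}$. Its field is a unit three-vector $\bp$, with static energy \cite{BS}
\begin{equation}
\frac12\int\left(H^{-1/2}|\partial_x\bp|^2+H^{3/2}|\partial_z\bp|^2+\kappa^2H^{1/2}|\partial_x\bp\times\partial_z\bp|^2\right)dx\,dz\,,
\end{equation}
where $\kappa>0$. We allow all locally Lipschitz fields that are periodic in $x$ with any period, tend to $(0,0,1)$ as $|z|\to\infty$, and have finite energy per period. Angle brackets denote the average over $x$.

Set $z=\sinh y$, $w=\sqrt H$ and $\nabla=(\partial_x,\partial_y)$. The energy and baryon number per unit length become
\begin{align}
E[\bp]&=\int\av{\varepsilon}dy\,,&\varepsilon&=\frac w2|\nabla\bp|^2+\frac{\kappa^2}{2w}J^2\,,\\
\rho&=\frac1{4\pi}\int\av{J}dy\,,&J&=-\bp\cdot(\partial_x\bp\times\partial_y\bp)\,,
\end{align}
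and we have the pointwise Bogomolny inequality
\begin{equation}\label{bog}
|J|\le|\partial_x\bp|\,|\partial_y\bp|\le\tfrac12|\nabla\bp|^2\,.
\end{equation}
The ground state energy $\cE(\rho)$ is the infimum of $E$ at density $\rho>0$. We do not assume that it is attained. By \emph{asymptotic ground states} we mean any family of fields with $E/\cE(\rho)\to1$ as $\rho\to\infty$, which includes exact minimisers if they exist.

For the $N$-layer homogeneous ansatz of \cite{ER}, divide the holographic line into $2N$ intervals. Let the profile $f$ take the values $0,\pi,0,\dots,\pi,0$ at their successive endpoints, and on the $j$th interval put
\begin{equation}\label{ansatz}
\bp=(\sin f\cos k_jx,\ \sin f\sin k_jx,\ \cos f)\,,
\end{equation}
with commensurate wave numbers $k_j$. Constant phases may be added without changing the energy. Here $J=k_j\sin f\,\partial_yf$, so that
\begin{equation}\label{sumk}
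2\pi\rho=\sum_{j=1}^{2N}(-1)^{j+1}k_j\,.
\end{equation}
Let $\cE_N(\rho)\ge\cE(\rho)$ be the infimum of the energy over all such intervals, profiles and wave numbers.

The stretch $\bp(x,y)\mapsto\bp(\lambda x,y)$ multiplies $\rho$ by $\lambda$, and $E$ by a factor between $1$ and $\lambda^2$. In particular, $\cE$ and each $\cE_N$ are continuous.

\section{Baryonic popcorn in curved space}
We first show that, \emph{for all $N$, $\rho$ and $\kappa$,}
\begin{equation}\label{EN}
\frac{\pi^3\kappa\rho^2}{N}\le\cE_N(\rho)\le\frac{\pi^3\kappa\rho^2}{N}+\frac{\pi N}{\kappa}+\frac{\pi^3\kappa N^3}{6}\,.
\end{equation}
In terms of the proper distance $r=\int_0^yw\,dy$, the energy of \eqref{ansatz} is
\begin{equation}\label{Er}
E=\frac12\int\left[k_j^2\sin^2\!f\,(1+\kappa^2f_r^2)+Hf_r^2\right]dr\,,
\end{equation}
so the warp factor has dropped out of every term involving the density. Since $1+\kappa^2f_r^2\ge2\kappa|f_r|$, the $j$th interval contributes at least $\kappa k_j^2\int_0^\pi\sin^2\!f\,df=\pi\kappa k_j^2/2$. Equation \eqref{sumk} gives $\sum k_j^2\ge2\pi^2\rho^2/N$, and the lower bound follows.

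For the upper bound take $k_j=(-1)^{j+1}\pi\rho/N$. Let $f$ be a triangular wave with $|f_r|=1/\kappa$ on $|r|\le\pi\kappa N$, and zero outside. This is a curved space version of the compact profile of \cite{ER}, and the terms containing $k_j$ give exactly $\pi^3\kappa\rho^2/N$. We have $H_{rr}=\frac12(1+H^{-2})\le1$, and hence $H\le1+r^2/2$. Using this in the last term of \eqref{Er} completes the proof of \eqref{EN}.

It follows that $N+1$ layers are preferred over every smaller number as soon as
\begin{equation}
\rho^2>N(N+1)^2\left(\frac1{\pi^2\kappa^2}+\frac{(N+1)^2}{6}\right).
\end{equation}
The optimal number of layers therefore tends to infinity with $\rho$. On the other hand, $\int|f_z|\,dz\ge2\pi N$, so the Cauchy-Schwarz inequality gives $\cE_N\ge2\pi^2N^2/\int H^{-3/2}dz$. Only finitely many $N$ can then compete on a bounded range of densities. If the optimal $N$ were unique for all large $\rho$, continuity would make it locally constant and hence constant. We conclude that different values of $N$ share the minimum at arbitrarily large densities: \emph{the homogeneous model has infinitely many popcorn transitions.}

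To go beyond the ansatz we need to count the layers of a general field. We define its layer number to be
\begin{equation}
\cN[\bp]=\frac1{2\pi}\int\av{|\partial_z\bp|}dz\,,
\end{equation}
the mean length, in units of a great circle, of the curve traced by $\bp$ along the holographic direction. For \eqref{ansatz}, with $f$ monotone on each interval, $\cN=N$. In general, Crofton's formula shows that $2\cN$ is the mean number of times this curve crosses a random great circle. For example, the $N$-chain instanton approximations of \cite{BS} are rational functions of $e^{ik(x+iz)}$ of degree at most $2N$. Each curve then meets a generic great circle at most $4N$ times, so $\cN\le2N$.

\emph{Every field satisfies}
\begin{equation}\label{layer}
\cN[\bp]\,E[\bp]\ge8\pi\kappa\rho^2\,.
\end{equation}
To see this, note that $\varepsilon\ge\frac12(w|\partial_x\bp|^2+\kappa^2J^2/w)\ge\kappa|\partial_x\bp||J|$. Together with \eqref{bog} this gives $\kappa J^2\le|\partial_y\bp|\,\varepsilon$. By Cauchy-Schwarz,
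\begin{equation}
\kappa(4\pi\rho)^2\le\left(\int\av{|\partial_y\bp|^{1/2}\varepsilon^{1/2}}dy\right)^2\le2\pi\cN E\,,
\end{equation}
which is \eqref{layer}.

Now let $N$ be a positive integer and suppose that
\begin{equation}\label{threshold}
\rho^2\ge N^2/\kappa^2+5N^4\,.
\end{equation}
Applying \eqref{EN} with $2N$ layers yields
\begin{equation}
\cE(\rho)\le\frac{\pi\kappa}{N}\left(\frac{\pi^2\rho^2}2+\frac{2N^2}{\kappa^2}+\frac{4\pi^2N^4}3\right)\le\left(\frac{\pi^2}2+\frac{4\pi^2}{15}\right)\frac{\pi\kappa\rho^2}N<7.6\,\frac{\pi\kappa\rho^2}{N}\,.
\end{equation}
Comparing with \eqref{layer}, we see that \emph{under \eqref{threshold} every field with $\cN\le N$ lies more than $5\%$ above the ground state energy.} The layer number of ground states of the full theory must therefore grow without bound.

\section{Comparison with the full model at high density}
At high density the layers become thin compared with the scale on which $w$ varies, so the relevant local quantity is the pressure of flat space baby Skyrme matter. For $m\ge0$ define
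\begin{equation}\label{P}
P(m)=\sup_\psi\,\overline{p_m(\psi)}\,,\qquad p_m(\psi)=mJ-\tfrac12|\nabla\psi|^2-\tfrac12J^2\,.
\end{equation}
The supremum is over Lipschitz maps $\psi:\mathbb R^2\to S^2$ that are periodic in both coordinates, with any periods. Here $J$ is computed from $\psi$, and the bar is the mean over a cell. As a supremum of affine functions, $P$ is convex. It obeys
\begin{equation}\label{Pb}
P_h(m):=\tfrac12\left(m/m_0-1\right)_+^2\le P(m)\le\tfrac12(m-1)_+^2\,,\qquad m_0=\frac{\pi}{2\sqrt2}\,,
\end{equation}
where $t_+=\max(t,0)$. The upper bound follows from \eqref{bog}. For the lower bound, take an infinite stack of the layers \eqref{ansatz}, with $f$ a triangular wave of slope $\pm\alpha$ and $k_j=\pm\sqrt2\alpha$. This has
\begin{equation}
\bar J=\alpha^2/m_0\,,\qquad\tfrac12\overline{|\nabla\psi|^2}=m_0\bar J\,,\qquad\overline{J^2}=m_0^2\bar J^2\,,
\end{equation}
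and the best $\alpha$ gives $\overline{p_m}=P_h(m)$, with $\bar J=P_h'(m)$.

We also have $P(m)>0$ for every $m>1$. Indeed, an elliptic function of suitable orientation has $J=\frac12|\nabla\psi|^2$, and dilating it makes the $J^2$ term negligible in comparison. Finally, convexity gives $0\le P'(m)\le P(2m)/m\le2m$, where $P'$ exists outside a countable set.

Define
\begin{equation}
I=\int_1^\infty\frac{P(m)}{m^4}\,dm\,,\qquad\text{so that}\qquad\frac1{6m_0^3}\le I\le\frac16\,.
\end{equation}
We will show that, \emph{for every fixed $\kappa$,}
\begin{equation}\label{toyE}
\lim_{\rho\to\infty}\frac{\cE(\rho)}{\kappa\rho^{3/2}}=C=\frac{(4\pi)^{3/2}}{\sqrt{27I}}\,,\qquad\frac{8\sqrt2\,\pi^{3/2}}3\le C\le\frac{2^{5/4}\pi^3}3\,.
\end{equation}
\emph{Moreover, with $Z=\pi\kappa^2\rho/(3I)$, all asymptotic ground states satisfy}
\begin{equation}\label{toyprofile}
\frac1{4\pi\rho}\int g(z/Z)\av{J}dy\ \longrightarrow\ \frac1{12I}\int_{-1}^1g(s)\,P'(|s|^{-1/2})\,ds
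\end{equation}
\emph{for every bounded continuous function $g$.}

We work at a large chemical potential $\mu$ and put $s=z/\mu^2$. For a continuous function $\theta(s)$ with values in $[\frac12,\frac32]$, let
\begin{equation}
G_\theta[\bp]=\int\av{\mu\theta J-\varepsilon}dy\,,\qquad\Pi[\theta]=\int|s|^{1/2}P\big(\theta(s)|s|^{-1/2}\big)\,ds\,.
\end{equation}
In Appendix~\ref{ap:lda} we prove that
\begin{equation}\label{lda}
\limsup_{\mu\to\infty}\frac{\kappa^2}{\mu^3}\sup_{\bp}G_\theta\le\Pi[\theta]\,,\qquad\lim_{\mu\to\infty}\frac{\kappa^2}{\mu^3}\sup_{\bp}G_1=\Pi[1]=4I\,.
\end{equation}
The charge distribution now follows by varying $\theta$, as in Thomas-Fermi theory \cite{LS}. Take any family of fields with $\kappa^2G_1/\mu^3\to4I$. For small $t$ of either sign, \eqref{lda} gives
\begin{equation}
\limsup_{\mu\to\infty}\ t\,\frac{\kappa^2}{\mu^2}\int g\av{J}dy\le\Pi[1+tg]-\Pi[1]\,.
\end{equation}
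The right-hand side is differentiable at $t=0$ by dominated convergence, using $P'(m)\le2m$. Dividing by $t$ and letting $t\to0^\pm$ we obtain
\begin{equation}\label{dens}
\frac{\kappa^2}{\mu^2}\int g\av{J}dy\ \longrightarrow\ \int_{-1}^1g(s)\,P'(|s|^{-1/2})\,ds\,.
\end{equation}
For $g=1$ the limit is $4\int_1^\infty P'(m)m^{-3}dm=12I$. These fields therefore have density $(3I/\pi+o(1))\mu^2/\kappa^2$ and energy $(8I+o(1))\mu^3/\kappa^2$.

Given $\rho$, choose $\mu^2=Z$. A stretch by a factor $1+o(1)$ makes the density exactly $\rho$, so $\cE(\rho)\le(8I+o(1))\mu^3/\kappa^2$. Conversely, every field of density $\rho$ has
\begin{equation}
E=4\pi\mu\rho-G_1\ge(8I-o(1))\,\mu^3/\kappa^2\,.
\end{equation}
This proves \eqref{toyE}. It also shows that asymptotic ground states have $\kappa^2G_1/\mu^3\to4I$, so that \eqref{dens} gives \eqref{toyprofile}.

The limiting distribution is positive throughout $|z|<Z$ and non-increasing in $|z|$. Thus the width of the ground state grows linearly with $\rho$, even though each configuration with fixed $N$ was found in \cite{ER} to become narrower.

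Combining \eqref{layer} and \eqref{toyE}, asymptotic ground states have
\begin{equation}
\liminf_{\rho\to\infty}\frac{\cN}{\sqrt\rho}\ge\frac{8\pi}C>1.02\,,
\end{equation}
whatever the value of $\kappa$. The exponent is sharp in the following sense. By Cauchy-Schwarz, the region $|z|>\eta Z$ contributes at most
\begin{equation}
\frac{\sqrt{2E}}{2\pi}\left(\int_{|z|>\eta Z}H^{-3/2}dz\right)^{1/2}=O\big(\eta^{-1/4}\sqrt\rho\big)
\end{equation}
to $\cN$, and this region holds all but a fraction $O(\sqrt\eta)$ of the limiting distribution.

We can now bound the error of the homogeneous ansatz. At the end of Appendix~\ref{ap:lda} we construct homogeneous fields whose density and energy take the values above with $I$ replaced by $I_h=1/(6m_0^3)$. After a stretch these attain the upper value of $C$ in \eqref{toyE}, so
\begin{equation}
\limsup_{\rho\to\infty}\frac{\min_N\cE_N(\rho)}{\cE(\rho)}\le m_0^{3/2}<1.171\,.
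\end{equation}
In contrast, \eqref{EN} shows that for any fixed $N$ the ratio $\cE_N/\cE$ diverges like $\sqrt\rho$.

\section{Multi-layer configurations in the Sakai-Sugimoto model}
We now turn to the five-dimensional theory in which the bags of \cite{Bol,ESZ} were proposed. From here on $H=(1+z^2)^{2/3}$. The static fields are an $SU(2)$ gauge potential $A_I$, with $I=1,2,3,z$, and an abelian potential $\hat A_0$ that vanishes as $|z|\to\infty$. In the units of \cite{ESZ} the energy is
\begin{equation}
\int\left\{\frac{\mathrm{Tr}F_{ij}^2-(\partial_i\hat A_0)^2}{2H^{1/2}}+H^{3/2}\Big(\mathrm{Tr}F_{iz}^2-\tfrac12(\partial_z\hat A_0)^2\Big)+\frac4\Lambda\hat A_0\,\epsilon_{ijk}\mathrm{Tr}(F_{iz}F_{jk})\right\}d^3x\,dz\,,
\end{equation}
where $\Lambda$ is $8/(27\pi)$ times the 't Hooft coupling. We allow all smooth $A_I$ that are periodic in the $x_i$, with any period lattice, and have finite Yang-Mills energy per cell. Angle brackets now denote the average over the $x_i$.

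As before we set $w=\sqrt H$ and $dy=dz/H$, so that $w^3=1+z^2$ and $w_y=\frac23z$. In the flat coordinates $(x_i,y)$ define
\begin{equation}
e=\frac{\mathrm{Tr}F_{IJ}^2}{16\pi^2}\,,\qquad q=\frac{\epsilon_{ijk}\mathrm{Tr}(F_{iy}F_{jk})}{8\pi^2}\,,\qquad V=\frac{4\hat A_0}\Lambda\,,\qquad\nu=\frac{\Lambda^2}{128\pi^2}\,.
\end{equation}
Then $e\ge|q|$, and the baryon number density is $\rho=\int\av{q}dy$. The energy is concave in $V$, and Gauss's law is the condition for its maximum. The physical energy per unit three-volume is therefore given by
\begin{equation}\label{ESS}
\frac{E}{8\pi^2}=\int\av{we}dy+D[q]\,,\qquad D[q]=\sup_V\int\av{Vq-\frac\nu2w|\nabla V|^2}dy\ \ge0\,.
\end{equation}
Here $V$ ranges over periodic, locally Lipschitz functions that vanish uniformly as $|z|\to\infty$ and make the gradient term finite. Let $\cE_{SS}(\rho)$ be the infimum of $E$ at density $\rho$.

In this section the width $Z>0$ and the number $W=(1+Z^2)^{1/3}$ are fixed by
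\begin{equation}\label{ZSS}
\rho=\tfrac43\nu ZW\,,
\end{equation}
and we put
\begin{equation}\label{Estar}
E_*(\rho)=\rho W+\frac{\rho^2}{4\nu}\arccot Z-\frac{4\nu}9\int_0^Z\frac{z^2\,dz}{(1+z^2)^{1/3}}\,.
\end{equation}
Since $z^2/w\le W^2$ in the integral, $E_*\ge\frac23\rho W$. We will show that
\begin{equation}\label{SSmain}
1\le\frac{\cE_{SS}(\rho)}{8\pi^2E_*(\rho)}\le1+\frac{K}{(\Lambda^2W)^{1/3}}\,.
\end{equation}
\emph{The lower bound holds for all $\Lambda,\rho>0$. The upper bound holds, with an absolute constant $K$, whenever $\Lambda\ge1$ and $\rho\ge\Lambda^{3/2}$.}

Put $\mu=W+\frac{\rho}{2\nu}\arccot Z$ and introduce
\begin{equation}
V_*=\begin{cases}\mu-w\,,&|z|\le Z\\[2pt]\frac{\rho}{2\nu}\arccot|z|\,,&|z|>Z\end{cases}\qquad\quad
n=\begin{cases}\frac23\nu\left(1+\frac53z^2\right),&|z|\le Z\\[2pt]0\,,&|z|>Z\,.\end{cases}
\end{equation}
By \eqref{ZSS}, $V_*$ is continuously differentiable. Direct differentiation and integration give
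\begin{equation}\label{Vstar}
-\nu\,\partial_y(w\,\partial_yV_*)=n\,,\qquad\int n\,dy=\rho\,,\qquad E_*=\mu\rho-\frac\nu2\int w(\partial_yV_*)^2dy\,.
\end{equation}
The function $n$ is the equilibrium distribution of a fluid of pointlike instantons, as studied in \cite{RSVW} for the Born-Infeld action and in \cite{EKPS} as a limit of pointlike layers. What is new here is its relation \eqref{SSmain} to the smooth non-abelian theory. We derive this by adapting the splitting of the energy around an equilibrium measure that is used for Coulomb gases \cite{RS}.

Let $U=w+V_*-\mu$, which vanishes for $|z|\le Z$. For $z>Z$ we have $w^3U_z=\frac23(zw-ZW)>0$, so by symmetry $U\ge0$ everywhere. Also $w-U=\mu-V_*\ge1$. Substitute $V=V_*+u$ in \eqref{ESS} and integrate the cross term by parts using \eqref{Vstar}. There is no boundary term, because $w\,\partial_yV_*$ is bounded and $u\to0$. The result is the exact identity
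\begin{equation}\label{split}
\Delta:=\frac{E}{8\pi^2}-E_*(\rho)=\int\av{(w-U)(e-q)+Ue}dy+D[q-n]\,.
\end{equation}
Every term on the right is non-negative, which proves the lower bound in \eqref{SSmain}.

For the upper bound we need nearly self-dual fields whose charge is distributed like $n$. In Appendix~\ref{ap:lattice} we fill $|z|<Z$ with layers of small instantons and obtain
\begin{equation}\label{trial}
\Delta\le K\rho\,(W/\Lambda)^{2/3}\,.
\end{equation}
Together with $E_*\ge\frac23\rho W$ this completes the proof of \eqref{SSmain}, after renaming $K$.

The two bounds meet both at strong coupling and at high density. For large $Z$ we have $\rho\simeq\frac43\nu Z^{5/3}$ and $E_*\simeq\frac{25}{21}\rho Z^{2/3}$, with relative errors $O(Z^{-2})$. Hence, \emph{at any fixed $\Lambda\ge1$,}
\begin{equation}\label{SSlaw}
\cE_{SS}(\rho)=\frac{800}{21}\left(\frac{9\pi^{14}\rho^7}{\Lambda^4}\right)^{1/5}\left(1+O(\rho^{-2/15})\right)\qquad\text{as }\rho\to\infty\,.
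\end{equation}

The identity \eqref{split} also locates the charge. Let $g$ be continuously differentiable with compact support, and use $V=t\,g(z/Z)$ in $D[q-n]$. Its gradient integral is $\int w^3V_z^2\,dz\le t^2K_gW^3/Z$, where $K_g$ depends only on $g$. Optimising over $t$ and using \eqref{ZSS} gives
\begin{equation}
\left|\frac1\rho\int g(z/Z)\big(\av q-n\big)\,dy\right|^2\le\frac32K_g\left(1+Z^{-2}\right)\frac{\Delta}{\rho W}\,.
\end{equation}
For asymptotic ground states the right-hand side tends to zero, by \eqref{SSmain}. Therefore \emph{all asymptotic ground states satisfy}
\begin{equation}\label{SSprofile}
\frac1\rho\int g(z/Z)\av q\,dy\ \longrightarrow\ \frac56\int_{-1}^1g(s)\,|s|^{2/3}\,ds\,.
\end{equation}

The charge cannot then be concentrated on two thin layers, or on any bounded number of them. This excludes the hollow soliton bag of \cite{ESZ} as the high density ground state. The energy difference is modest. Two thin sheets at $z=\pm z_0$ give $E/8\pi^2\ge\rho w(z_0)+\frac{\rho^2}{4\nu}\arccot z_0$, and the minimum of this expression is asymptotic to $\frac75\,2^{-2/5}E_*\approx1.06E_*$.

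For the instanton bag, equation (4.30) of \cite{Bol} gives the high density energy as $80\,(16\pi^{14}\rho^7/27\Lambda^4)^{1/5}$. This has the correct exponent, but exceeds \eqref{SSlaw} by a factor $\frac75\,2^{-1/5}\approx1.22$. For small $Z$, on the other hand, expanding \eqref{Estar} gives
\begin{equation}
\frac{E_*}{\rho}=1+\frac{16\pi^3\rho}{\Lambda^2}-\frac{1024\pi^4\rho^2}{\Lambda^4}+O\!\left(\frac{\rho^3}{\Lambda^6}\right),
\end{equation}
which agrees with equation (4.9) of \cite{Bol}. By \eqref{SSmain}, all three of these terms belong to the true ground state energy when $\Lambda^{5/3}\ll\rho\ll\Lambda^2$.

\section{Conclusions}
We have shown that the salty popcorn transitions of \cite{ER} continue indefinitely in curved space, and that unbounded layering is a property of the full toy model. In both the toy model and the Sakai-Sugimoto model the high density ground state fills a growing slab in the holographic direction. The slab has width proportional to $\rho$ and $\rho^{3/5}$ respectively, and energy proportional to $\rho^{3/2}$ and $\rho^{7/5}$. The contrast between many layers in one model and a hollow bag in the other therefore disappears in the unrestricted theories.

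Some questions remain open. The constant $C$ is defined by a flat space variational problem, which we have bounded but not solved. Our arguments do not identify the crystal structure in either model, or show that the full theories add layers through sharp transitions. The asymptotic results also do not decide which phase is preferred at moderate densities. Finally, Section 5 concerns the classical static Yang-Mills-Chern-Simons theory. In the underlying string construction, Born-Infeld corrections are expected to matter once $\rho$ is of order $\Lambda^2$, and it would be interesting to find an analogue of \eqref{split} that includes them.

\appendix
\section{Appendix: The local density limit of the baby Skyrme model}\label{ap:lda}
Here we prove \eqref{lda}, with $\kappa$ and $\theta$ fixed. The letter $K$ denotes constants that are independent of $\mu$, of the field, and of the small parameters $\eta$ and $\delta$ below.

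\paragraph{Closing up a strip.}
Let $\psi(X,Y)$ be Lipschitz on $Y_1\le Y\le Y_2$ and periodic in $X$, with boundary loops $\gamma_1$ and $\gamma_2$. We claim that
\begin{equation}\label{strip}
\int_{Y_1}^{Y_2}\av{p_m(\psi)}dY\le P(m)(Y_2-Y_1)+K\left(1+m^2+\av{|\gamma_1'|^2+|\gamma_2'|^2}\right).
\end{equation}
By repeating the period we may assume that it is at least $\pi$. For either loop $\gamma$, parallel transport a unit vector $v\perp\gamma$ by solving $v'=-(v\cdot\gamma')\gamma$. After one period $v$ has rotated by an angle of at most $\pi$. Undoing this rotation at a constant rate gives a periodic unit vector $v\perp\gamma$ with $|v'|\le|\gamma'|+1$. The collar
\begin{equation}
\cos t\,\gamma(X)+\sin t\,v(X)\,,\qquad0\le t\le\pi\,,
\end{equation}
joins $\gamma$ to $-\gamma$. Its $t$-derivative has unit length, so its $X$-derivative and its Jacobian are both bounded by $2|\gamma'|+1$. Hence $|p_m|\le K(1+m^2+|\gamma'|^2)$ on the collar.

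Now stack, in order, the map $\psi$, a collar from $\gamma_2$ to $-\gamma_2$, a translate of $-\psi(X,-Y)$, and a collar from $-\gamma_1$ to $\gamma_1$. The result is doubly periodic, with height $2(Y_2-Y_1)+2\pi$. The third piece has the same integral of $p_m$ as the first, because the reflection and the antipodal map each reverse the sign of $J$. The definition \eqref{P}, together with $P(m)\le m^2/2$, now gives \eqref{strip}.

\paragraph{The upper bound on $G_\theta$.}
By \eqref{bog}, $\mu\theta J-\varepsilon\le w(\mu\theta-w)_+^2/(2\kappa^2)$. Since $dy=dz/w^2$ and $w\ge\mu|s|^{1/2}$, any range $S$ of $s$ contributes at most
\begin{equation}
\frac{\mu^3}{2\kappa^2}\int_S\big(\theta-|s|^{1/2}\big)_+^2\,|s|^{-1/2}\,ds
\end{equation}
to $G_\theta$. Thus no part of $|s|\ge3$ contributes positively, and any part of $|s|\le2\eta$ contributes at most $K\sqrt\eta\,\mu^3$. The same estimate with $2\theta$ in place of $\theta$ gives $G_{2\theta}\le K\mu^3$. We need only consider fields with $G_\theta\ge0$, and for these
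\begin{equation}\label{apriori}
E=G_{2\theta}-2G_\theta\le K\mu^3\,.
\end{equation}

The region $\eta\le|s|\le6$ has bounded length in $y$ as $\mu\to\infty$, and on it $w\ge\sqrt\eta\,\mu$. By \eqref{apriori}, each $y$-interval of length $\delta$ in this region contains a line on which
\begin{equation}\label{good}
\av{|\partial_x\bp|^2}\le K\mu^2/(\delta\sqrt\eta)\,.
\end{equation}
Choose such lines in alternate intervals. For small $\delta$ this gives a bounded number of strips that cover $2\eta\le|s|\le3$, with thicknesses $d_j\in[\delta,3\delta]$.

On each strip replace $w$ and $\theta$ by their values $w_j$ and $\theta_j$ at one point. We have $|w_y/w|\le\frac12$ and $\mu|J|\le\varepsilon/\sqrt\eta$, and $\theta$ is uniformly continuous on this region. The replacement therefore changes $G_\theta$ by at most $c_\delta\mu^3$, where $c_\delta\to0$ as $\delta\to0$ at fixed $\eta$.

In the coordinates $(X,Y)=(w_j/\kappa)(x,y)$ the integrand $\mu\theta J-\varepsilon$ becomes $\kappa^{-2}w_j^3\,p_{m_j}$, with $m_j=\mu\theta_j/w_j$. The numbers $m_j$ stay bounded as $\mu\to\infty$, and by \eqref{good} so do the boundary terms in \eqref{strip}. The strips therefore contribute at most
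\begin{equation}\label{riemann}
\kappa^{-2}\sum_jw_j^3P(m_j)\,d_j+O(\mu^2)\,.
\end{equation}
On this region $w=\mu|s|^{1/2}(1+o(1))$ and $w^3dy=\mu^3|s|^{1/2}(1+o(1))\,ds$. So \eqref{riemann} is asymptotically $\mu^3/\kappa^2$ times a Riemann sum for part of the integral $\Pi[\theta]$, whose integrand is non-negative and continuous away from $s=0$. Letting $\mu\to\infty$, then $\delta\to0$, then $\eta\to0$ proves the first statement in \eqref{lda}.

\paragraph{The lower bound on $\sup G_1$.}
Take a fine partition of $\eta\le|s|\le1$ into strips, with sample points $s_j$, and put $m_j=|s_j|^{-1/2}$ and $w_j=\mu/m_j$. For each strip choose a doubly periodic map $\psi_j$, independent of $\mu$, for which $\overline{p_{m_j}}$ is non-negative and as close as we wish to $P(m_j)$. As in \eqref{apriori}, its mean energy is at most $P(2m_j)\le2m_j^2$.

The bottom edge of a cell of $\psi_j$ is a Lipschitz loop in $S^2$, so a Lipschitz homotopy joins it to the vacuum. Rescale lengths by $\kappa/w_j$, and fill the strip with as many rows of $\psi_j$ as fit between two copies of this homotopy. Put the field in the vacuum elsewhere. An arbitrarily small stretch of each strip makes the periods commensurate.

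The homotopies and the incomplete rows affect $G_1$ by $O(\mu^2)$. By the bound on the mean energy, the error from replacing $w$ with $w_j$ is an arbitrarily small multiple of $\mu^3$ for a fine enough partition. Thus $\kappa^2G_1/\mu^3$ approaches a Riemann sum for $\Pi[1]$ as closely as we wish. Refining the partition and letting $\eta\to0$ proves the second statement in \eqref{lda}. The substitution $m=|s|^{-1/2}$ gives $\Pi[1]=4I$.

Finally, take each $\psi_j$ to be the stack used in \eqref{Pb}. Its rows end in the vacuum, so no homotopies are needed and the whole field has the form \eqref{ansatz}. Since $\overline{p_m}=P_h(m)$ and $\bar J=P_h'(m)$, the same Riemann sums give $\kappa^2G_1/\mu^3\to4I_h$ and $4\pi\kappa^2\rho/\mu^2\to12I_h$, where $I_h=\int_1^\infty P_h(m)m^{-4}dm=1/(6m_0^3)$. These are the homogeneous fields used in Section 4.

\section{Appendix: A layered lattice of small instantons}\label{ap:lattice}
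Here we prove \eqref{trial}, assuming $\Lambda\ge1$ and $\rho\ge\Lambda^{3/2}$. All constants are absolute, and $\asymp$ denotes equality up to such constants.

\paragraph{The cells.}
Let $a=(\nu w^3)^{-1/4}$, so that $n\asymp a^{-4}$ on $|z|\le Z$, and define $\tau$ by $d\tau=dy/a$. Since $|z|\le w^{3/2}$,
\begin{equation}
\left|\frac{d\log a}{d\tau}\right|=|a_y|\le\tfrac12\nu^{-1/4}<3\,.
\end{equation}
So $a$ and $w$ vary by bounded factors on any interval of bounded $\tau$-length. Let $T$ be the $\tau$-length of $|z|\le Z$. If $T\le1$ then $\rho=\int na\,d\tau\asymp T\Lambda^{3/2}$, so our assumption on $\rho$ bounds $T$ from below. Dividing $|z|\le Z$ into $\lceil T\rceil$ layers of equal $\tau$-length, each layer has thickness $\asymp a$ in $y$ and carries charge density $\sigma_j=\int n\,dy\asymp a^{-3}$.

Choose a period cube of side $L$, with $L^3\rho$ a sufficiently large integer. Moving the interior layer boundaries by arbitrarily small amounts, we can make each $B_j=L^3\sigma_j$ an integer. In the $j$th layer, cut the cube into $B_j$ boxes of equal volume as follows. Whenever a box is to contain $B\ge2$ pieces, cut its longest side in the ratio $\lfloor B/2\rfloor:\lceil B/2\rceil$, and repeat. Each part keeps at least a third of that side, so the ratio of any two sides never exceeds three.

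We have now tiled one period of $|z|\le Z$ with $L^3\rho$ four-dimensional cells $Q$. Each cell has all its sides $\asymp a$ and satisfies $\int_Qn=1$.

\paragraph{The gauge field.}
In each cell take a ball of radius $b\asymp a$, with radial coordinate $R$. On this ball let $A$ be the pure gauge hedgehog of unit winding multiplied by a profile $h(R)$, as for the BPST instanton \cite{BPST}. Writing $\dot h=R\,dh/dR$, the standard radial reduction gives
\begin{equation}
2\pi^2R^4q=6h(1-h)\dot h\,,\qquad2\pi^2R^4(e-q)=\tfrac32\big(\dot h-2h(1-h)\big)^2\,.
\end{equation}
We choose
\begin{equation}
1-h=\frac{\ell^2}{R^2+\ell^2}\,\chi(R/b)\,,\qquad\ell\le b\,,
\end{equation}
where $\chi$ is a fixed smooth non-increasing function equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Near the edge of the ball $A$ is pure gauge, so it glues smoothly to the trivial connection outside, with the hedgehog as transition function. Every $SU(2)$ bundle over $T^3\times\mathbb R$ is trivial, so the result can be written as a periodic potential.

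The field is self-dual for $R\le b/2$, while $1-h$ and $\dot h$ are $O(\ell^2/b^2)$ for $R\ge b/2$. Therefore
\begin{equation}\label{cell}
\int_Qq=1\,,\qquad\int_Q(e-q)\le K\frac{\ell^4}{b^4}\,,\qquad0\le q\le\frac{K\ell^4}{(R^2+\ell^2)^4}\,.
\end{equation}
In particular the baryon number density is exactly $\rho$.

\paragraph{The energy.}
The last bound in \eqref{cell}, together with $n\asymp a^{-4}$, gives $\|q-n\|_{L^{4/3}(Q)}\le K/\ell$. In four dimensions the Sobolev-Poincar\'e inequality
\begin{equation}
\|V-V_Q\|_{L^4(Q)}\le K\|\nabla V\|_{L^2(Q)}\,,
\end{equation}
where $V_Q$ is the mean of $V$ over $Q$, is scale invariant. It therefore holds with one constant on all our cells. Since $q-n$ has zero integral over $Q$, H\"older's inequality gives
\begin{equation}
\int_Q\left(V(q-n)-\frac\nu2w|\nabla V|^2\right)\le\frac K\ell\|\nabla V\|_{L^2(Q)}-\frac{\nu w_Q}2\|\nabla V\|_{L^2(Q)}^2\le\frac{K}{\Lambda^2w_Q\ell^2}\,,
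\end{equation}
where $w_Q$ is the minimum of $w$ on $Q$. Outside the cells $e=q=n=0$, and the gradient term in $D[q-n]$ is non-positive. Inside them $U=0$. By \eqref{split},
\begin{equation}
L^3\Delta\le K\sum_Q\left(w_Q\frac{\ell^4}{b^4}+\frac1{\Lambda^2w_Q\ell^2}\right).
\end{equation}
In each cell take $\ell=b\,(\Lambda^2w_Q)^{-1/12}\le b$. Since $b^{-2}\asymp\Lambda w_Q^{3/2}$, both terms in the bracket are $\asymp(w_Q/\Lambda)^{2/3}\le(W/\Lambda)^{2/3}$. There are $L^3\rho$ cells, and \eqref{trial} follows.

\begin{thebibliography}{99}
\bibitem{SS} T.~Sakai and S.~Sugimoto, \emph{Low energy hadron physics in holographic QCD}, Prog. Theor. Phys. \textbf{113} (2005) 843, hep-th/0412141.
\bibitem{HSSY} H.~Hata, T.~Sakai, S.~Sugimoto and S.~Yamato, \emph{Baryons from instantons in holographic QCD}, Prog. Theor. Phys. \textbf{117} (2007) 1157, hep-th/0701280.
\bibitem{RSZ} M.~Rho, S.-J.~Sin and I.~Zahed, \emph{Dense QCD: a holographic dyonic salt}, Phys. Lett. B \textbf{689} (2010) 23, arXiv:0910.3774.
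\bibitem{KMS} V.~Kaplunovsky, D.~Melnikov and J.~Sonnenschein, \emph{Baryonic popcorn}, JHEP \textbf{11} (2012) 047, arXiv:1201.1331.
\bibitem{Bol} S.~Bolognesi, \emph{Instanton bags, high density holographic QCD and chiral symmetry restoration}, arXiv:1406.0205.
\bibitem{ESZ} M.~Elliot-Ripley, P.~Sutcliffe and M.~Zamaklar, \emph{Phases of kinky holographic nuclear matter}, JHEP \textbf{10} (2016) 088, arXiv:1607.04832.
\bibitem{PS} F.~Preis and A.~Schmitt, \emph{Layers of deformed instantons in holographic baryonic matter}, arXiv:1606.00675.
\bibitem{CDJ} J.~Cruz Rojas, T.~Demircik and M.~J\"arvinen, \emph{Popcorn transitions and approach to conformality in homogeneous holographic nuclear matter}, arXiv:2301.03173.
\bibitem{EKPS} C.~Ecker, N.~Kovensky, O.~Papadopoulos and A.~Schmitt, \emph{Softening holographic nuclear matter}, arXiv:2509.02216.
\bibitem{BGMR} L.~Bartolini, S.~B.~Gudnason, J.~Mager and A.~Rebhan, \emph{Holographic soliton crystals for dense nuclear matter and neutron stars}, arXiv:2607.19125.
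\bibitem{RSVW} M.~Rozali, H.-H.~Shieh, M.~Van Raamsdonk and J.~Wu, \emph{Cold nuclear matter in holographic QCD}, JHEP \textbf{01} (2008) 053, arXiv:0708.1322.
\bibitem{dBCHJ} J.~de Boer, B.~D.~Chowdhury, M.~P.~Heller and J.~Jankowski, \emph{Towards a holographic realization of the quarkyonic phase}, arXiv:1209.5915.
\bibitem{BS} S.~Bolognesi and P.~Sutcliffe, \emph{A low-dimensional analogue of holographic baryons}, arXiv:1311.2685.
\bibitem{ER} M.~Elliot-Ripley, \emph{Salty popcorn in a homogeneous low-dimensional toy model of holographic QCD}, arXiv:1610.09169.
\bibitem{CT} F.~Canfora and G.~Tallarita, \emph{Multi-Skyrmions on $AdS_2\times S_2$, rational maps and popcorn transitions}, Nucl. Phys. B \textbf{921} (2017) 394, arXiv:1706.01397.
\bibitem{LS} E.~H.~Lieb and B.~Simon, \emph{The Thomas-Fermi theory of atoms, molecules and solids}, Adv. Math. \textbf{23} (1977) 22.
\bibitem{RS} E.~Sandier and S.~Serfaty, \emph{2D Coulomb gases and the renormalized energy}, Ann. Probab. \textbf{43} (2015) 2026; N.~Rougerie and S.~Serfaty, \emph{Higher-dimensional Coulomb gases and renormalized energy functionals}, Commun. Pure Appl. Math. \textbf{69} (2016) 519.
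\bibitem{BPST} A.~A.~Belavin, A.~M.~Polyakov, A.~S.~Schwartz and Yu.~S.~Tyupkin, \emph{Pseudoparticle solutions of the Yang-Mills equations}, Phys. Lett. B \textbf{59} (1975) 85.
\end{thebibliography}

\end{document}
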